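\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\op}{\operatorname}
\newcommand{\ov}{\overline}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\gp}{\mathrm{gp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\numberwithin{equation}{theorem}

\title{The logarithmic Deligne--Illusie theorem modulo $p^n$}
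\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the ring of Witt vectors of a perfect field of characteristic $p$. Consider a proper, log smooth and exact morphism of relative dimension $<p$ over a toroidal base. We prove that its Hodge filtration splits locally modulo $p^n$ as soon as the morphism lifts modulo $p^{n+1}$. The morphism need not be of Cartier type, and the multiplicities of its fibers may be divisible by $p$. For saturated log schemes over $W/p^n$, we then determine what happens when no further lifting is given. We construct a conjugate spectral sequence of level $n$, whose first differential is the cup product with the obstruction to lifting modulo $p^{n+1}$, and which degenerates exactly when the Hodge--de Rham spectral sequence does. For every $n$ and every odd $p$, a smooth projective surface shows that the exponent $n+1$ cannot be lowered.
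\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
Deligne and Illusie \cite{DI} proved that the Hodge--de Rham spectral sequence of a smooth proper variety of dimension $<p$ degenerates if the variety lifts modulo $p^2$. Illusie \cite{Il} extended this to semistable families, and Kato \cite{Ka2} to log smooth morphisms of Cartier type. For fs log schemes, being of Cartier type amounts to being saturated \cite{Ts}, which forces the fibers to be reduced. Modulo $p^n$, degeneration was proved for smooth schemes over $W$ by Fontaine--Messing \cite{FM} and Kato \cite{Ka1}, and in families by Faltings \cite{Fa}; see also \cite{Og1,Li}.

These theorems are the cohomological side of the Cartier transform of Ogus and Vologodsky \cite{OV}, which was lifted modulo $p^n$ by Shiho \cite{Sh} and Xu \cite{Xu}. Fersi \cite{Fe1,Fe2} has recently constructed the local transform modulo $p^n$ for log smooth morphisms that are not necessarily of Cartier type. This raises two questions. Does degeneration also hold without the Cartier type hypothesis? And how far must a morphism lift for degeneration to hold modulo $p^n$? We answer both in relative dimension $<p$.
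\end{parag}

\begin{parag}
Set $W_n=W/p^n$, and let a subscript $n$ denote reduction modulo $p^n$. Our bases are the \emph{toroidal} log schemes over $W_n$ (\ref{bases}). They include the log smooth $W_n$-schemes, their strata, and the log points. We call a complex of $\Ox_{S_n}$-modules \emph{elementary} if it is isomorphic, in the derived category, to a finite direct sum of shifts of $\Ox_{S_n}$ and of complexes $[\Ox_{S_n}\xrightarrow{p^a}\Ox_{S_n}]$ with $0<a<n$.
\end{parag}

\begin{theorem}[\ref{main}]\label{A}
Let $n\ge1$, let $S$ be toroidal over $W_{n+1}$, and let $f:X\to S$ be proper, log smooth and exact, of relative dimension $<p$. \'Etale locally on $S$, there is an isomorphism
$$Rf_*\omega^\bullet_{X_n/S_n}\simeq\bigoplus_iRf_*\omega^i_{X_n/S_n}[-i]$$
that splits the Hodge filtration. In particular, the relative Hodge--de Rham spectral sequence of $X_n/S_n$ degenerates at $E_1$. If $f$ is saturated, or the stalks of $\ov\calM_S$ are free, or $S$ is a log point, then the complexes $Rf_*\omega^i_{X_n/S_n}$ are locally elementary.
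\end{theorem}

For instance, let $n=1$ and let the base be smooth with a normal crossings divisor. Then all the sheaves $R^jf_*\omega^i_{X_1/S_1}$, including the $R^jf_*\Ox_{X_1}$, are locally free and commute with base change, even if every multiplicity of some fiber is divisible by $p$. Theorem \ref{A} is a counterpart modulo $p^n$ of the degeneration theorem of Illusie, Kato and Nakayama \cite{IKN} in characteristic zero.

\begin{parag}
Suppose now that $X$ is only given over $W_n$. For $n=1$, the failure of degeneration is measured by the conjugate spectral sequence, whose first differential is given by the obstruction to lifting modulo $p^2$ \cite{DI,AS}. We show that this structure reappears at every level.
\end{parag}

\begin{theorem}[\ref{conj} and \ref{indep}]\label{B}
Let $n\ge2$ and let $X$ be proper, log smooth and saturated, of relative dimension $<p$, over a log point over $W_n$. Let $\xi\in H^2(X_1,(\omega^1_{X_1})^\vee)$ be the obstruction to lifting $X$ modulo $p^{n+1}$.
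\begin{enumerate}
\item There is a spectral sequence, with Frobenius semilinear abutment,
$$E_2^{i,j}=p^{n-1}H^j(X,\omega^i_X)\Longrightarrow p^{n-1}H^{i+j}_\dR(X),\qquad d_2(p^{n-1}\alpha)=\pm p^{n-1}(\xi\cup\ov\alpha).$$
It degenerates at $E_2$ if and only if the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$.
\item The lengths of the modules $H^j(X,\omega^i_X)$ depend only on $X_1$. If the Hodge--de Rham spectral sequence of $X$ does not degenerate, then $X_1$ has no lifting at all modulo $p^{n+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\ref{example}]
Suppose that $p$ is odd and that the residue field is algebraically closed. For every $n\ge1$, there is a smooth projective surface over $W_n$ whose Hodge--de Rham spectral sequence does not degenerate.
\end{theorem}

Varieties that lift modulo $p^n$ and no further were known from \cite{Va}. For the surfaces above, the obstruction is detected by the Hodge filtration.

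\begin{parag}
In section 3, we give two criteria for a filtered complex to split. The second is a derived form of a length argument of Miyata \cite{Mi}. In section 4, we compare the de Rham complex with the complex of the $p$-connection $pd$. We use the divided Frobenius on PD envelopes, as in \cite[\S8]{BO}, \cite{FM} and \cite{Ka1}. The main point is that gluing local liftings costs a single power of $p$, in all degrees, and that the error term can be computed (\ref{defect}).

Section 5 proves Theorem \ref{A}. The induction on infinitesimal neighborhoods is modeled on \cite[\S4]{DI}, and the use of a Kummer base change comes from \cite{IKN}. Here its degree may be divisible by $p$, and we descend by means of a grading, in the spirit of the indexed algebras of \cite{Fe2}. In section 6, we identify the error term with the cup product with $\xi$ and construct the examples. For related results on $\xi$, under torsion-freeness assumptions on crystalline cohomology, see \cite{BT,Zo}.

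We do not treat non-constant coefficients or relative dimension $\ge p$. Nor do we treat the log structure $1\mapsto p$ on $W$, which has no lifting of Frobenius.
\end{parag}

\section{Notations and conventions}

\begin{parag}
We fix a perfect field $k$ of characteristic $p$ and set $W=W(k)$. Log structures are fs and are defined on the \'etale site. The relative dimension of a log smooth morphism is the rank of $\omega^1$. Treating connected components separately, we assume that it is constant. We write $\ell$ for the length of a $W$-module and $a_+=\max(a,0)$. We often use the inequality
\begin{equation}\label{val}
a-v_p(a!)\ge\min(a,p-1)\qquad(a\in\N).
\end{equation}
\end{parag}

\begin{parag}\label{bases}
Let $P$ be a sharp fs monoid, $c\ge0$, and $K$ a proper ideal of $P\oplus\N^c$, possibly empty. We equip
$$A=A(P,c,K)=W[P\oplus\N^c]/(t^x:x\in K)$$
with the log structure defined by $P$. Let $\fa$ be the ideal generated by the non-constant monomials, so that $A/\fa=W$. The \emph{origin} is the point $\fa+(p)$. The Frobenius of $W$ and multiplication by $p$ on $P\oplus\N^c$ define a lifting $\sigma$ of Frobenius, and $\sigma(\fa)\subset\fa^p$.

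We call $\fS=\op{Spf}A$ a \emph{thick point} if $\fa$ is nilpotent, and a \emph{log point} if $\fa=0$. We use the same names for its reductions $S_n$. A log scheme of finite type over $W_n$ is \emph{toroidal} if each closed point has an \'etale neighborhood with a strict \'etale morphism to some $\op{Spec}A(P,c,K)_n$ that sends the point to the origin.
\end{parag}

\begin{parag}\label{cartier}
A log smooth saturated morphism is flat, and in characteristic $p$ it is of Cartier type \cite[4.5]{Ka2}, \cite{Ts}. Thus, if $\op{Spec}R$ is log smooth and saturated over $A_1$, we have the Cartier isomorphism \cite[4.12]{Ka2}
$$A_1\otimes_{\sigma,A_1}\omega^q_R\xrightarrow{\sim}H^q(\omega^\bullet_R),$$
which sends $1\otimes a\op{dlog}m_1\wedge\dots\wedge\op{dlog}m_q$ to the class of $a^p\op{dlog}m_1\wedge\dots\wedge\op{dlog}m_q$.
\end{parag}

\begin{parag}\label{complexes}
Over an Artinian local ring, flat modules are free and injective maps of free modules split. So a quasi-isomorphism between bounded below complexes of flat modules is a homotopy equivalence. For such complexes, when they are perfect, termwise base change computes derived base change.

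A finitely filtered complex is \emph{split} if every map $F^i\to\op{gr}^i$ has a section in the derived category. It is then isomorphic to $\bigoplus\op{gr}^i$, compatibly with the filtrations. Being split is stable under base change and under passage to filtered direct summands.
\end{parag}

\section{Splitting criteria}

\begin{parag}\label{double}
Let $A$ be the ring of a thick point. Let $(C^{i,j})_{0\le i\le r,\,j\ge0}$ be a double complex of free $A_n$-modules, with anticommuting differentials $d$ and $\delta$ of bidegrees $(1,0)$ and $(0,1)$. Suppose that its columns are perfect. We set
$$\sD=(\op{Tot}C,\delta+d),\qquad\sD^{(p)}=(\op{Tot}C,\delta+pd),\qquad\sH=(\op{Tot}C,\delta)=\bigoplus_i\sH^i.$$
Both $\sD$ and $\sD^{(p)}$ are filtered by the first index, with graded pieces $\sH^i$. We write $\ov\sH{}^i=\sH^i\otimes_AW$ and $\ov\sH=\bigoplus\ov\sH{}^i$.
\end{parag}

\begin{lemma}\label{rescale}
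If $n=1$, or if $\sD_{n-1}$ is split, then there is an isomorphism $\sH\simeq\sD^{(p)}$ in $D(A_n)$ that is the identity modulo $p$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Otherwise, choose a bounded complex $T$ of finite free $A_n$-modules and a quasi-isomorphism $u_0:T\to\sH^i$. Modulo $p^{n-1}$, the map $u_0$ lifts up to homotopy to $F^i\sD$. Since $F^i\sD\to\sH^i$ is termwise surjective, it then lifts to a map of complexes $(u_0,u_1,u_2,\dots)$, where $u_a$ has values in the column $i+a$.

Lift the $u_a$, $a\ge1$, to $A_n$-linear maps. Then $\delta u_a+du_{a-1}-u_ad_T$ is divisible by $p^{n-1}$, hence is killed by $p^a$. This says that $(u_0,pu_1,p^2u_2,\dots):T\to F^i\sD^{(p)}$ is a map of complexes. We take the sum of these maps over $i$.
\end{proof}

\begin{lemma}\label{length}
Suppose that there is some isomorphism $\sD\simeq A\otimes_W\ov\sH$ in $D(A_n)$. Then, for all $i$, the map
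\begin{equation}\label{surj}
\op{Hom}_{D(W_n)}(\ov\sH{}^i,F^i\sD)\to\op{End}_{D(W_n)}(\ov\sH{}^i)
\end{equation}
is surjective. Consequently $\sD$ is split and $\sH^i\simeq A\otimes_W\ov\sH{}^i$.
\end{lemma}

\begin{proof}
For a perfect complex $M$ over $W_n$, set $\lambda(M)=\sum_m\ell\op{Hom}(\ov\sH,M[m])$. For a distinguished triangle $M'\to M\to M''$, we have $\lambda(M)\le\lambda(M')+\lambda(M'')$. If equality holds, then $\op{Hom}(\ov\sH,M)\to\op{Hom}(\ov\sH,M'')$ is surjective.

Let $h$ be the rank of $A$ over $W$. Removing one monomial at a time gives a chain of ideals $A\supset\fa\supset\dots\supset0$ with $h$ successive quotients isomorphic to $A/\fa$. Therefore
$$\lambda(\sD)\le\sum_i\lambda(\sH^i)\le h\lambda(\ov\sH).$$
The two ends are equal by hypothesis, so equality holds for each triangle that was used. Hence $\op{Hom}(\ov\sH,-)$ turns both maps $F^i\sD\to\sH^i\to\ov\sH{}^i$ into surjections, and \eqref{surj} is surjective.

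A preimage of the identity gives a map $A\otimes_W\ov\sH{}^i\to F^i\sD$. Its composition with $F^i\sD\to\sH^i$ is an isomorphism by Nakayama's lemma.
\end{proof}

\section{The divided Frobenius at finite level}

In this section, $\fS=\op{Spf}A$ is a thick point, $N\ge2$ is an integer, and $X\to S_N$ is proper, log smooth and saturated, of relative dimension $r<p$.

\subsection{PD envelopes}

\begin{parag}\label{choices}
Choose an \'etale surjection $U\to X$, with $U$ affine, and sections $m_1,\dots,m_r$ of $\calM_U^\gp$ such that the $\op{dlog}m_l$ form a basis of $\omega^1_U$. Choose a log smooth $p$-adic lifting $\fU$ of $U$ over $\fS$, liftings of the $m_l$, and a lifting $\phi:\fU\to\fU$ of Frobenius over $\sigma$. These exist because $U$ is affine \cite[3.14]{Ka2}.

Let $U^{[m]}$ be the fiber product of $m+1$ copies of $U$ over $X$, with projections $q_0,\dots,q_m$. It is affine. The double complex $\Gamma(U^{[j]},\omega^i)$ is of the type considered in \ref{double}. We denote the associated complexes by $\sD$, $\sD^{(p)}$ and $\sH^i$. They compute the cohomology of $X$ with values in $(\omega^\bullet,d)$, $(\omega^\bullet,pd)$ and $\omega^i[-i]$. Here and below, $d$ is multiplied by $(-1)^m$ in simplicial degree $m$.

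Let $\fU^{[m]}=\op{Spf}R_m$ be the lifting of $U^{[m]}$ that is \'etale over $\fU$ via $q_0$. Choose a lifting $g:\fU^{[1]}\to\fU$ of $q_1:U^{[1]}\to U$. For $1\le a\le m$, let $g_a:\fU^{[m]}\to\fU$ be the composition of $g$ with the projection onto the factors $0$ and $a$.
\end{parag}

\begin{parag}\label{envelope}
Let $\fP_m$ be the $p$-adically completed log PD envelope of $U_1^{[m]}\to\fU^{m+1}$, compatible with the divided powers on $(p)$. Let $\calI$ be its PD ideal. We have face maps $\partial_b:\fP_m\to\fP_{m-1}$.

By \'etaleness, the projection $\op{pr}_0:\fP_m\to\fU$ lifts uniquely to a map $\pi:\fP_m\to\fU^{[m]}$ that is the identity on $U^{[m]}_1$. This identifies $\fP_m$ with the envelope of the section $(1,g_1,\dots,g_m)$ of $\fU^{[m]}\times_\fS\fU^m\to\fU^{[m]}$. By \cite[6.5]{Ka2}, its ring is the completed PD polynomial algebra over $R_m$ on the elements $\eta_{a,l}$ defined by
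$$1+\eta_{a,l}=\op{pr}_a^*m_l\,/\,\pi^*g_a^*m_l\qquad(1\le a\le m,\ 1\le l\le r).$$
Let $\iota:\fU^{[m]}\to\fP_m$ be the section $\eta=0$.

Let $\Omega_m$ be the de Rham complex of $\fU^{m+1}/\fS$ with coefficients in $\Ox(\fP_m)$. Its elements are, in a unique way, convergent sums of terms $\alpha\,\eta^{[I]}d\eta_J$ with $\alpha\in\omega^\bullet_{R_m}$. The \emph{weight} of such a term is
$$w=\deg\alpha+|I|+|J|.$$
The complex $\Omega_m$ is the direct sum of $\omega^\bullet_{R_m}$ and $\op{Ker}\iota^*$. The homotopy of the PD Poincar\'e lemma, built from $\eta^{[a]}d\eta\mapsto\eta^{[a+1]}$, contracts $\op{Ker}\iota^*$ and preserves weights.

The complex $\sK=\op{Tot}\Omega_\bullet$ computes the log crystalline cohomology of $X_1/\fS$ \cite[\S2]{HK}. For $n\le N$, the maps $\iota^*$ define a quasi-isomorphism $\sK_n\to\sD_n$.
\end{parag}

\begin{parag}\label{nygaard}
Let $\calN_m\subset\Omega_m$ be the subcomplex that equals $\calI^{[r-q]}\Omega^q_m$ in degree $q$. These subcomplexes are stable under the faces, and we set $\sN=\op{Tot}\calN_\bullet$. By \eqref{val}, we have $(p)^{[b]}=(p^b)$ for $b<p$. So $\calN_m$ consists of the convergent sums of elements
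$$[\alpha;I,J]=p^{(r-w)_+}\alpha\,\eta^{[I]}d\eta_J.$$
The elements $[\alpha;0,\emptyset]$ form a direct summand isomorphic to $(\omega^\bullet_{R_m},pd)$. We denote the projection onto it by
$$\rho:\calN_m\to(\omega^\bullet_{R_m},pd).$$
It equals $p^{q-r}\iota^*$ in degree $q\le r$. Its kernel is contractible, because the homotopy above preserves weights.
\end{parag}

\begin{proposition}\label{frob}
The endomorphism $\phi$ of $\Omega_m$ maps $\calN_m$ into $p^r\Omega_m$. For all $n$, the map $\Phi=p^{-r}\phi$ induces a quasi-isomorphism $A\otimes_{\sigma,A}\sN_n\to\sK_n$.
\end{proposition}

\begin{proof}
The lifting $\phi$ acts on the $\fP_m$, compatibly with the faces. It also lifts uniquely to $\fU^{[m]}$, and it commutes with $\pi$. Modulo $p$, we have $\phi(\eta_{a,l})=\eta_{a,l}^p=0$. Hence $\phi(\calI)\subset(p)$, and $\phi(\calI^{[b]})\subset(p^b)$ for $b<p$. Since $\phi$ is divisible by $p^q$ on $q$-forms, the first assertion follows.

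For the second, we may suppose that $n=1$ and fix $m$. After discarding contractible summands, $\Phi$ becomes the map $(\omega^\bullet_{R_m},pd)\to(\omega^\bullet_{R_m},d)$ that equals $p^{-q}\phi$ in degree $q$. If $\phi^*m_l=m_l^p(1+pb_l)$, then
$$p^{-1}\phi(\op{dlog}m_l)\equiv\op{dlog}m_l+db_l\pmod p.$$
So this map induces the Cartier isomorphism \ref{cartier}.
\end{proof}

\subsection{The gluing defect}

\begin{parag}\label{faces}
Set $e_b=\pi\partial_b\iota:\fU^{[m]}\to\fU^{[m-1]}$ and $\widetilde\delta=\sum(-1)^be_b^*$. Modulo $p^N$, the $e_b$ are the faces of $U^{[\bullet]}$ and $\widetilde\delta$ is the \v Cech differential.

For $b\ge1$, we have $\partial_b\iota=\iota e_b$. For $b=0$, this only holds modulo $p^N$:
$$(\partial_0\iota)^*\eta_{a,l}=p^N\nu_{a,l},\qquad\text{where}\quad1+p^N\nu_{a,l}=g_{a+1}^*m_l\,/\,e_0^*g_a^*m_l.$$
The function $\nu_{1,l}$ is pulled back from the first three factors. It measures the failure of the cocycle condition for $g$. Let $(\theta_l)$ be the basis dual to $(\op{dlog}m_l)$. Then, up to sign, the cocycle $\sum_l\nu_{1,l}\,q_2^*\theta_l$ on $U_1^{[2]}$ represents the obstruction $\xi$ to lifting $X$ to $S_{N+1}$ \cite[3.14]{Ka2}.
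\end{parag}

\begin{proposition}\label{defect}
There are $A$-linear maps $\varepsilon:\calN_{m-1}\to\omega^\bullet_{R_m}$ such that
\begin{equation}\label{eqdefect}
\rho\circ\delta=\widetilde\delta\circ\rho+p^{N-1}\varepsilon.
\end{equation}
Modulo $p$, we have $\varepsilon[\alpha;I,J]=\nu_{a,l}\,e_0^*\alpha$ if $\eta^{[I]}=\eta_{a,l}$, $J=\emptyset$ and $\deg\alpha<r$. In all other cases, $\varepsilon[\alpha;I,J]=0$ modulo $p$.
\end{proposition}

\begin{proof}
The difference $\rho\delta-\widetilde\delta\rho$ vanishes on $[\alpha;0,\emptyset]$ and in degrees $>r$. Suppose that $(I,J)\ne(0,\emptyset)$ and that $q=\deg\alpha+|J|\le r$. Then this difference sends $[\alpha;I,J]$ to
$$\rho\,\partial_0^*[\alpha;I,J]=p^{-\min(|I|,\,r-q)}\,\frac{p^{N(|I|+|J|)}}{I!}\;e_0^*\alpha\;\nu^I\,d\nu_J.$$
The valuation of the scalar is at least
$$N|J|+(N-1)|I|+\bigl(|I|-v_p(|I|!)-\min(|I|,r-q)\bigr).$$
The last term is nonnegative by \eqref{val}, since $r<p$. So the valuation is at least $N-1$. As $N\ge2$, it is at least $N$ unless $|I|=1$, $J=\emptyset$ and $q<r$. In that case the scalar is $p^{N-1}$.
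\end{proof}

\begin{corollary}\label{comparison}
For $n\le N-1$, the map $\rho:\sN_n\to\sD^{(p)}_n$ is a surjective quasi-isomorphism. Hence $\Phi$ induces an isomorphism $L\sigma^*\sD^{(p)}_n\simeq\sD_n$ in $D(A_n)$.
\end{corollary}

\begin{proof}
By \ref{defect}, $\rho$ is a map of double complexes modulo $p^n$. By \ref{nygaard}, it is a surjective homotopy equivalence in each simplicial degree. We conclude by \ref{frob}, \ref{envelope} and \ref{complexes}.
\end{proof}

\section{Degeneration}

\subsection{Thick points}

\begin{proposition}\label{thick}
Let $\fS=\op{Spf}A$ be a thick point and let $X\to S_{n+1}$ be proper, log smooth and saturated, of relative dimension $<p$. Then the Hodge-filtered complex $\sD=R\Gamma(X_n,\omega^\bullet)$ satisfies the conclusions of \ref{length}, and the complexes $\ov\sH{}^i$ are elementary.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n>1$, then $\sD_{n-1}$ is split. So for every $n$, \ref{rescale} and \ref{comparison} give
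\begin{equation}\label{key}
L\sigma^*\sH\simeq L\sigma^*\sD^{(p)}\simeq\sD.
\end{equation}

Suppose first that $A=W$. The complex $\sK$ has $p$-complete and $p$-torsion free terms, and $\sK_1$ is perfect. So $\sK$ is perfect over $W$, and $\sD\simeq\sK_n$ is elementary. Elementary complexes are defined over $\Z_p$ and $\sigma$ is an automorphism, so \eqref{key} gives $\sH\simeq\sD$. Thus \ref{length} applies. Each $\sH^i$ is a direct summand of an elementary complex, hence is elementary by the Krull--Schmidt theorem.

In general, we use a second induction, on an integer $\mu\ge2$ such that $\fa^\mu=0$. The ring $A'=A/\fa^{\mu-1}$ is that of a thick point, and $\sigma$ factors as $A\to A'\to A$. By induction, $\sH\otimes_AA'\simeq A'\otimes_W\ov\sH$, and $\ov\sH$ is elementary. So \eqref{key} gives
$$\sD\simeq A\otimes_W\sigma^*\ov\sH\simeq A\otimes_W\ov\sH,$$
and \ref{length} applies again.
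\end{proof}

\subsection{Exact morphisms}

\begin{parag}\label{kummer}
Let $f:X\to S$ be log smooth and exact, with $X$ quasi-compact, and let $P\to\calM_S$ be a chart with $P$ sharp and fs. For $e\ge1$, set $P'=\frac1eP$ and $S'=S\otimes_{\Z[P]}\Z[P']$. Let $X'$ be the fs fiber product $X\times_SS'$, with its finite projection $\kappa:X'\to X$. We use the following fact: \emph{for a suitable $e$, the morphism $X'\to S'$ is saturated} (\cite[Appendix]{IKN}; see also \cite[I 4.7 and I 4.9]{Og2}).
\end{parag}

\begin{lemma}\label{summand}
For every $e$, divisible by $p$ or not, $\omega^\bullet_{X/S}$ is an $\Ox_S$-linear direct summand of the complex $\kappa_*\omega^\bullet_{X'/S'}$.
\end{lemma}

\begin{proof}
The diagonalizable group with character group $\Lambda=P'^\gp/P^\gp$ acts on $S'$ over $S$, and hence on $X'$ over $X$. So $\kappa_*\Ox_{X'}$ is $\Lambda$-graded, and so is $\kappa_*\omega^q_{X'/S'}=\kappa_*\Ox_{X'}\otimes\omega^q_{X/S}$.

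Locally, let $P\to Q$ be an fs chart of $f$ and set $Q'=(Q\oplus_PP')^{\mathrm{sat}}$. Then $\kappa_*\Ox_{X'}=\Ox_X\otimes_{\Z[Q]}\Z[Q']$, graded by $Q'^\gp/Q^\gp=\Lambda$. Since $Q$ is saturated, we have $Q'\cap Q^\gp=Q$. So the part of degree zero is $\Ox_X$.

For $x\in Q'$ and $a\in\Ox_X$, we have $d(at^x)=t^x(da+a\op{dlog}x)$. Here $\op{dlog}x$ lies in $\omega^1_{X/S}$, because $Q'^\gp=Q^\gp+P'^\gp$. Hence $d$ preserves the grading.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be toroidal over $W_{n+1}$ and let $f:X\to S$ be proper, log smooth and exact, of relative dimension $<p$. The following assertions hold \'etale locally on $S$.
\begin{enumerate}
\item The Hodge filtration of $Rf_*\omega^\bullet_{X_n/S_n}$ is split.
\item The complexes $Rf_*\omega^i_{X_n/S_n}$ are elementary if $f$ is saturated, or if the stalks of $\ov\calM_S$ are free, or if $S$ is a log point. In these cases, the Hodge and de Rham cohomology sheaves are finite direct sums of sheaves $\Ox_S/p^a$ with $a\le n$.
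\end{enumerate}
\end{theorem}

\begin{proof}
We work near a closed point $s$, and we replace $k$ by its residue field. We may suppose that $S$ is affine and strict \'etale over $A(P,c,K)_{n+1}$, and that $s$ is the only point over the origin. The subschemes defined by the ideals $\fa^\mu$ are then thick points. Set
$$O=\Gamma(S_n,\Ox),\qquad F^i=R\Gamma(X_n,\omega^{\ge i}),\qquad\sH^i=R\Gamma(X_n,\omega^i)[-i].$$

Suppose that $f$ is saturated. These complexes are then perfect over $O$ and commute with base change. Let $T=\sH^i\otimes^L_OO/\fa$, which is elementary by \ref{thick}. Consider
$$M=\op{Hom}_{D(W_n)}(T,F^i),\qquad M_\mu=\op{Hom}_{D(W_n)}(T,F^i\otimes^L_OO/\fa^\mu).$$
The module $M$ is a cohomology module of a perfect complex over $O$, so its $\fa$-adic completion is $\varprojlim M_\mu$. By \ref{thick}, each $M_\mu$ surjects onto $\op{End}(T)$. The $M_\mu$ have finite length, so their limit also surjects onto $\op{End}(T)$. So does $M$, since $\fa$ kills $\op{End}(T)$.

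We thus get a map $O\otimes_{W_n}T\to F^i$ whose composition with $F^i\to\sH^i$ is an isomorphism modulo $\fa$, hence near $s$. This proves both assertions for saturated $f$.

In general, choose $e$ as in \ref{kummer} and set $O'=\Gamma(S'_n,\Ox)$. The scheme $S'$ is strict \'etale over $A(P',c,K')_{n+1}$, where $K'$ is the ideal generated by $K$. It is finite over $S$ and has a single point over $s$. So, after shrinking $S$, both assertions hold for $X'\to S'$. By \ref{summand}, $F^\bullet$ is a filtered direct summand of a split complex. This proves (1).

If $P$ is free or $S$ is a log point, then $O'$ is a finite free $O$-module. So $\sH^i$ is a direct summand of $O\otimes_{W_n}C$, for some elementary complex $C$ over $W_n$. In particular, $\sH^i$ is perfect, and $T=\sH^i\otimes^L_OO/\fa$ is a direct summand of $C$, hence is elementary. The reduction map $\op{Hom}(T,O\otimes C)\to\op{Hom}(T,C)$ is surjective. So is its direct summand $\op{Hom}(T,\sH^i)\to\op{End}(T)$. As before, it follows that $\sH^i\simeq O\otimes T$ near $s$.
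\end{proof}

\begin{corollary}\label{FL}
Let $X$ be smooth and proper over $W_{n+1}$, of relative dimension $r<p$. Then $H^m_\dR(X_n)$ is canonically a Fontaine--Laffaille module. If $X$ is the reduction of a smooth proper $W$-scheme $\mathcal X$, this is the module of Fontaine and Messing. In that case, for $m\le p-2$, the $m$-th \'etale cohomology group of the geometric generic fiber of $\mathcal X$, with coefficients in $\Z/p^n$, depends as a Galois module only on $X$.
\end{corollary}

\begin{proof}
For $0\le i\le r$, multiplication by $p^{q-i}$ on $q$-forms is a map $F^i\sD_n\to\sD^{(p)}_n$. Composing it with the map of \ref{comparison}, we get $\sigma$-linear maps $\varphi_i$ on cohomology, with $\varphi_i=p\varphi_{i+1}$ on $F^{i+1}$. Since $\sD_n$ is split, the $F^iH^m_\dR$ are direct summands. Moreover, a splitting yields an isomorphism $\sH_n\to\sD_n^{(p)}$ that factors through $\bigoplus F^i\sD_n$. So the images of the $\varphi_i$ generate $H^m_\dR$.

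Two sets of choices in \ref{choices} are both restrictions of a third one, on the disjoint union of the two covers. So the $\varphi_i$ do not depend on the choices.

Given $\mathcal X$, we take $\fU$ \'etale over the completion of $\mathcal X$, and we let $g$ be the second projection. Then all the $\nu_{a,l}$ vanish, and the terms of weight $\ge i$ form the usual Hodge filtration of $\sK$. Multiplication by $p^{r-i}$ maps them into $\sN$, and this identifies $\varphi_i$ with $p^{-i}\phi$. The last assertion follows from the comparison theorem of \cite{FM,Fa}, which recovers the Galois module from the Fontaine--Laffaille module when $m\le p-2$.
\end{proof}

\section{The conjugate spectral sequence of level $n$}

\subsection{Bockstein operators}

\begin{parag}\label{bock}
Let $M$ be a perfect complex of flat $W_n$-modules. For $2\le a\le n$, let $\partial:H(M_{a-1})\to H(M_1)$ be the connecting map of
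$$0\to M_1\xrightarrow{p^{a-1}}M_a\to M_{a-1}\to0.$$
Let $B_a(M)$ be its image, and set $B_1(M)=0$. Let $Z_a(M)$ be the image of the reduction map $H(M_a)\to H(M_1)$, $x\mapsto\ov x$. The long exact sequence gives
\begin{equation}\label{count}
\ell H^m(M_a)-\ell H^m(M_{a-1})=\dim H^m(M_1)-\dim B^m_a(M)-\dim B^{m+1}_a(M).
\end{equation}

Suppose that $M$ is the reduction of a complex of flat $W$-modules. Then we have the usual Bockstein spectral sequence. In particular, $B_a\subset Z_a$, and $\ov x\mapsto\partial x$ defines a differential $\beta$ on $Z_{n-1}/B_{n-1}$. Its cohomology is $Z_n/B_n\simeq p^{n-1}H(M_n)$.
\end{parag}

\begin{parag}\label{setup}
Until \ref{indep}, $\fS$ is a log point, $n\ge2$, and $X\to S_n$ is proper, log smooth and saturated, of relative dimension $r<p$. We apply section 4 with $N=n$. By \ref{thick}, $\sD_{n-1}$ is split. By \ref{comparison}, $\rho$ identifies $H(\sN_1)$ with
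$$V=\bigoplus_{i,j}H^j(X_1,\omega^i).$$

Let $D$ be the differential of $\sN$ and set $\widetilde D=\widetilde\delta+pd$. We have $\rho D-\widetilde D\rho=p^{n-1}\varepsilon$, and $\widetilde D^2=0$ modulo $p^n$. Hence $\varepsilon D+\widetilde D\varepsilon=0$ modulo $p$. So $\varepsilon$ induces an endomorphism of $V$ of total degree $1$.
\end{parag}

\begin{proposition}\label{cup}
On $H^j(X_1,\omega^i)$, the endomorphism $\varepsilon$ is, up to a sign that depends only on $(i,j)$, the cup product
$$\xi\cup-:H^j(X_1,\omega^i)\to H^{j+2}(X_1,\omega^{i-1}).$$
\end{proposition}

\begin{proof}
For $i<r$, let $\calN_m(i)\subset\calN_m/p$ be spanned by the $[\alpha;I,J]$ of weight $i$. Let $\calN_m(r)$ be spanned by those of weight $\ge r$. We first check that these submodules are stable under $d$ and under the faces.

The part of $d$ that differentiates the $\eta$ preserves weights. The part that differentiates $\alpha$ raises the weight by one, and it is divisible by $p$ in weights $<r$. The faces $\partial_b^*$ with $b\ge1$ preserve weights.

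For $\partial_0^*$, note that $\partial_0^*\eta_{a,l}-p^n\nu_{a,l}$ has weight $\ge1$, and that every $q$-form has weight $\ge q$. So if $[\alpha;I,J]$ has weight $w$, its image is a sum, over $I'\le I$, of products of $p^{(r-w)_+}(p^n\nu)^{[I']}$ with terms of weight $w'\ge w-|I'|$. If $I'\ne0$, such a product lies in $p\calN_m$ by \eqref{val}, because
$$(r-w')_+-(r-w)_+\le\min(|I'|,p-1).$$
If $I'=0$, $w<r$ and $w'>w$, it also lies in $p\calN_m$. This proves the stability.

Let $z\in\Gamma(U_1^{[j]},\omega^i)$ be a \v Cech cocycle, and set $x^j=[z;0,\emptyset]\in\calN_j(i)$. Then $dx^j=0$ and $\rho\delta x^j=0$. The kernel of $\rho$ on each $\calN_m(i)$ is acyclic. So we can successively find $x^{j+t}\in\calN_{j+t}(i)$, of form degree $i-t$, such that $x=\sum_{t\ge0}x^{j+t}$ is a cocycle. Each term of $x^{j+t}$ has $|I|\ge t$. Hence $\rho x=z$ and, by \ref{defect}, only the terms of $x^{j+1}$ with $|I|=1$ and $J=\emptyset$ contribute to $\varepsilon x$.

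Let $\gamma_{a,l}$ be the coefficient of $\eta_{a,l}$ among these terms. We compute it by comparing the terms with $I=0$ and $|J|=1$ in the equation $dx^{j+1}=-\delta x^j$. On the left, we find $\pm\sum\gamma_{a,l}\,d\eta_{a,l}$. On the right, only $\partial_0^*$ contributes. Write $z$ in the basis formed by the products of the $q_0^*\op{dlog}m_l$, and use
$$\partial_0^*\op{pr}_0^*\op{dlog}m_l=\op{pr}_1^*\op{dlog}m_l=\pi^*g_1^*\op{dlog}m_l+(1+\eta_{1,l})^{-1}d\eta_{1,l}.$$
We obtain $\gamma_{1,l}=\pm e_0^*(\theta_l\lrcorner z)$, and $\gamma_{a,l}=0$ for $a>1$. Therefore
$$\varepsilon x=\pm\sum_l\nu_{1,l}\;e_0^*e_0^*(\theta_l\lrcorner z).$$
The first factor depends on the indices $0,1,2$, and the second on the indices $2,\dots,j+2$. By \ref{faces}, this is the \v Cech formula for $\pm\xi\cup z$.
\end{proof}

\subsection{The spectral sequence}

\begin{theorem}\label{conj}
Under the hypotheses of \ref{setup}, there is a spectral sequence of $k$-vector spaces with
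$$E_2^{i,j}=p^{n-1}H^j(X,\omega^i),\qquad d_2(p^{n-1}\alpha)=\pm p^{n-1}(\xi\cup\ov\alpha),$$
and with $d_s$ of bidegree $(1-s,s)$. Its abutment is $\sigma$-linearly isomorphic to $p^{n-1}H^{i+j}_\dR(X)$. For every $m$, we have
\begin{equation}\label{exactdefect}
\sum_{i+j=m}\ell H^j(X,\omega^i)-\ell H^m_\dR(X)=\sum_{i+j=m}\bigl(\dim E_2^{i,j}-\dim E_\infty^{i,j}\bigr).
\end{equation}
In particular, it degenerates at $E_2$ if and only if the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$.
\end{theorem}

\begin{proof}
By \ref{comparison} and \ref{rescale}, we have $\sN_{n-1}\simeq\sH_{n-1}$, compatibly with the identification $H(\sN_1)=V$. So $\sN$ and $\sH$ have the same subspaces $B_{n-1}\subset Z_{n-1}$ of $V$, and these subspaces are bigraded. Let $E=Z_{n-1}/B_{n-1}$. Since $\sN$ is a complex of flat $W$-modules, $E$ carries the Bockstein differential $\beta$ of $\sN$. Let us compute it.

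Let $\alpha\in H^j(X_{n-1},\omega^i)$. As $\sD_{n-1}$ is split, there is a cochain $(u_0,u_1,\dots)$ of $F^i\sD$ that is a cocycle modulo $p^{n-1}$, with $u_0$ representing $\alpha$. Set $v=(u_0,pu_1,p^2u_2,\dots)$. As in \ref{rescale}, we have $\widetilde Dv=\delta u_0$ modulo $p^n$.

By \ref{comparison}, there is an $x\in\sN$ with $Dx=p^{n-1}y$ and $\rho x=v+p^{n-1}v'$. Then \eqref{eqdefect} gives
$$p^{n-1}\rho y\equiv\delta u_0+p^{n-1}\delta v'+p^{n-1}\varepsilon x\pmod{p^n}.$$
The class of $x$ in $V$ is $\ov\alpha$. So, by \ref{cup},
\begin{equation}\label{beta}
\beta(\ov\alpha)=\partial\alpha\pm\xi\cup\ov\alpha,
\end{equation}
where $\partial$ is the connecting map of $\sH$.

The two terms have bidegrees $(i,j+1)$ and $(i-1,j+2)$. Hence $\beta=\beta'+\beta''$, where $\beta'$ and $\beta''$ are endomorphisms of $E$ of bidegrees $(0,1)$ and $(-1,2)$, induced by $\partial$ and by $\pm\xi\cup-$. The relation $\beta^2=0$ makes $(E,\beta',\beta'')$ a double complex. We take its spectral sequence for the filtration by $i$, and we number the pages so that $E_2=H(E,\beta')$.

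The image of $\beta'$ is $B_n(\sH)/B_{n-1}$. Its kernel is $Z_n(\sH)/B_{n-1}$. Indeed, if $\partial\alpha\in B_{n-1}$, we can change $\alpha$ by an element of the image of $p:H(\sH_{n-2})\to H(\sH_{n-1})$ so that $\partial\alpha=0$. Thus multiplication by $p^{n-1}$ identifies $E_2=Z_n(\sH)/B_n(\sH)$ with $p^{n-1}H(\sH)$, and $d_2$ is as stated. The abutment is $H(E,\beta)=p^{n-1}H(\sN_n)$. By \ref{frob}, $\Phi$ identifies it with $p^{n-1}H_\dR(X)$.

Finally, apply \eqref{count} with $a=n$ to $\sH$ and to $\sN$, and subtract. Since $\sH_{n-1}\simeq\sN_{n-1}$ and $\ell H^m(\sN_n)=\ell H^m_\dR(X)$, the left side of \eqref{exactdefect} equals
$$\op{rk}\beta|_{E^{m-1}}+\op{rk}\beta|_{E^m}-\op{rk}\beta'|_{E^{m-1}}-\op{rk}\beta'|_{E^m}=\dim H^m(E,\beta')-\dim H^m(E,\beta).\qedhere$$
\end{proof}

\begin{corollary}\label{indep}
Keep the hypotheses of \ref{setup}.
\begin{enumerate}
\item The lengths of the modules $H^j(X,\omega^i)$ depend only on $X_1$.
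\item Suppose that the Hodge--de Rham spectral sequence of $X$ does not degenerate. Then $X_1$ has no log smooth lifting to $S_{n+1}$, and its crystalline cohomology has a direct summand isomorphic to $W/p^{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{count}, assertion (1) follows if we recover the subspaces $B_a(\sH^i)$, $a\le n$, from $X_1$. The Hodge filtration $F$ of $H_\dR(X_1)$ depends only on $X_1$. So do the subspaces $Z_a(\sD)$ and $B_a(\sD)$ and the Bockstein differentials of $\sD$, since they come from crystalline cohomology.

As $\sD_{n-1}$ is split, we have $B_a(\sH^i)=\op{gr}^i_FB_a(\sD)$ for $a<n$. For the same reason, $H(F^i\sD_{n-1})$ surjects onto $F^i\cap Z_{n-1}(\sD)$ and onto $H(\sH^i_{n-1})$. The subspace
$$L^i=\partial H(F^i\sD_{n-1})+B_{n-1}(\sD)$$
is therefore the preimage in $Z_{n-1}(\sD)$ of the image of $F^i\cap Z_{n-1}(\sD)$ under the Bockstein differential. So it depends only on $X_1$. Since $\partial H(F^i\sD_{n-1})\subset F^i$, the image of $F^i\cap L^i$ in $\op{gr}^i_F$ is $B_n(\sH^i)$. This proves (1).

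By (1), degeneration does not depend on the lifting of $X_1$ to $S_n$. By \ref{thick}, it holds for any lifting that extends to $S_{n+1}$. This proves the first part of (2). If crystalline cohomology has no direct summand $W/p^{n-1}$, then $\beta=0$. Hence $\beta'=\beta''=0$, and \eqref{exactdefect} gives degeneration.
\end{proof}

\subsection{Sharpness}

The following construction uses the method of Godeaux, Serre and Raynaud \cite{Ra}; see also \cite[\S2.2]{BMS}. For $n=1$, the group scheme involved is $\alpha_p$ and the example is classical.

\begin{theorem}\label{example}
Suppose that $k$ is algebraically closed and that $p$ is odd. For every $n\ge1$, there is a smooth projective surface $X$ over $W_n$ such that
$$H^0(X,\Omega^1)\simeq H^1(X,\Ox)\simeq W_n\qquad\text{and}\qquad\ell H^1_\dR(X)\le2n-1.$$
Its Hodge--de Rham spectral sequence does not degenerate, and $X_1$ does not lift to $W_{n+1}$.
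\end{theorem}

\begin{proof}
Let $F:C_1\to C_1'$ be the relative Frobenius of a supersingular elliptic curve. Let $C$ and $C'$ be elliptic curves over $W_n$ that lift $C_1$ and $C_1'$. The obstruction to lifting a homomorphism from $W_a$ to $W_{a+1}$ is additive and lies in a $k$-vector space. So $p^{n-1}F$ lifts to an isogeny $\psi:C\to C'$. Let $G$ be its kernel.

On $H^1_\dR$, the map $\psi^*$ is $p^{n-1}$ times the crystalline map $F^*$, whose elementary divisors are $1$ and $p$. So its kernel has length $2n-1$. Modulo $p$, the map $F^*$ kills the Hodge line. By supersingularity, it also has its image in the Hodge line. Hence $\psi^*$ vanishes on $H^0(C',\Omega^1)$ and on $H^1(C',\Ox)$.

Let $\mathbb P$ be the projective space of a sum of copies of the regular representation of $G$. With enough copies, $G$ acts freely outside a closed subset of codimension $\ge3$. The image of the free locus in the projective scheme $\mathbb P/G$ is smooth over $W_n$. We apply Bertini's theorem to the special fiber and lift the equations. This gives a smooth projective surface $X$ contained in that image. Its preimage $Y\subset\mathbb P$ is a flat complete intersection defined by invariant forms, and $Y\to X$ is a $G$-torsor.

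Let $T=(C\times Y)/G$. The projection $h:T\to X$ is a $C$-torsor, so $T$ is smooth. The other projection $u:T\to C'$ factors through a closed immersion into the projective bundle $Q=(C\times\mathbb P)/G$ over $C'$. Locally for the flat topology of $C'$, this immersion is $Y\subset\mathbb P$.

As $Y$ is a complete intersection surface, we have $H^0(Y,\Ox)=W_n$, $H^0(Y,\Ox(a))=0$ for $a<0$, and $H^1(Y,\Ox(a))=0$ for all $a$. It follows that $u_*\Ox_T=\Ox_{C'}$ and $R^1u_*\Ox_T=0$. It also follows that $u_*$ and $R^1u_*$ vanish on the conormal bundle of $T$ in $Q$. By the Euler sequence, $u_*(\Omega^1_{Q/C'}|_T)=0$. Hence $u_*\Omega^1_T=\Omega^1_{C'}$. So $u^*$ is bijective on $H^0(\Omega^1)$ and on $H^1(\Ox)$, and therefore on $H^1_\dR$.

We have exact sequences
$$0\to H^1(X,\Ox)\to H^1(T,\Ox)\to H^0(X,R^1h_*\Ox_T),$$
$$0\to H^0(X,\Omega^1)\to H^0(T,\Omega^1)\to H^0(T,\Omega^1_{T/X}).$$
After the faithfully flat base change $Y\to X$, the torsor $T$ becomes $C\times Y$, and $u$ is induced by $\psi$. So the last map of each sequence vanishes. This gives $H^1(X,\Ox)\simeq H^0(X,\Omega^1)\simeq W_n$.

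These sequences also show that $H^1_\dR(X)$ injects into $H^1_\dR(T)=H^1_\dR(C')$. Its image vanishes on the fiber of $h$ over a $W_n$-point of $X$. This fiber is isomorphic to $C$, and $u$ restricts on it to a translate of $\psi$. So $H^1_\dR(X)$ embeds in $\op{Ker}\psi^*$, which has length $2n-1$.

The last assertion follows from \ref{indep} if $n\ge2$, and from \ref{thick} if $n=1$.
\end{proof}

\end{document}
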